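\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\widetilde G}
\newcommand{\bi}{\mathbf i}
\newcommand{\F}{\mathrm F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the moment inequality\\ for matrix-valued U-statistics of order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Rosenthal-type inequality of Minsker and Wei for degenerate matrix-valued U-statistics of order 2, with smaller constants. It consists of three applications of one bound for sums of independent matrices, which we derive from Parseval's identity and the Cauchy--Schwarz inequality. The argument also extends to U-statistics of any order.
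\end{abstract}

\section{Introduction.}

U-statistics go back to W.~Hoeffding \cite{Hoe}, and their moments are by now well understood in the real-valued case; see the monograph \cite{PG} and the work \cite{GLZ}. For kernels with values in a Banach space, R.~Adamczak \cite{Ada} obtained general bounds in terms of expected suprema of empirical processes. When the kernels are matrices and the norm is the spectral norm, one would like to replace these suprema by explicit variance parameters, as the matrix Rosenthal inequality \cite{CGT,MJCFT} does for independent sums.

S.~Minsker and X.~Wei \cite[Theorem 3.1]{MW} achieved this for degenerate U-statistics of order 2; a recent application can be found in \cite{BHI}. Their inequality requires no moments beyond the one being estimated, and its logarithmic factors involve the size $d$ of the matrices but not the sample size $n$. The proof combines decoupling, the non-commutative Khintchine inequalities for Rademacher series and for Rademacher chaos, an eigenvalue comparison based on Schur convexity, and the matrix Rosenthal inequality.

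The purpose of this note is to prove the same theorem directly. Our proof takes about two pages, including all auxiliary statements, and quotes no result on random matrices or U-statistics. The chaos inequality, the eigenvalue comparison and the Rosenthal inequality are not needed at all.

Two ideas of the original proof remain: iteration of a Khintchine-type bound, which goes back to \cite{HP}, and the self-bounding argument of M.~Rudelson \cite{Rud}. Iteration also underlies the recent works \cite{BLNH,TW} on polynomial random matrices. These do not cover general kernels, and the spectral norm bounds in \cite{BLNH} carry powers of $\log(d+n)$. We know of no other published proof of the full statement.

Our only tool is Lemma \ref{lem:main}, a Khintchine-type inequality in which a bound on the trace of the variance takes the place of the dimension.

\section{Notation and background material.}

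We write $\mathbb H^N$ for the self-adjoint complex $N\times N$ matrices, $\preceq$ for the semidefinite order, and $[n]=\{1,\ldots,n\}$. The spectral norm is $\|\cdot\|$, and the Frobenius norm $\|\cdot\|_\F$ comes from the inner product $\langle A,B\rangle=\tr(A^*B)$. For a random matrix or scalar $W$ and $s\ge1$, put
\[
\|W\|_{L_s}:=\left(\E\|W\|^s\right)^{1/s}.
\]
By Jensen's inequality, conditional expectations are contractions for this norm. The Hermitian dilation of a rectangular matrix $A$ is
\[
\mathcal D(A):=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\]
It satisfies $\mathcal D(A)^2=\diag(AA^*,A^*A)$ and $\|\mathcal D(A)\|=\|A\|$.

Section \ref{sec:setup} fixes the setting, and Section \ref{sec:main} states the lemma and the theorem. Section \ref{sec:related} compares the proof with earlier arguments and records an extension. The proofs are collected in Section \ref{sec:proofs}.

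\subsection{Background on U-statistics.}
\label{sec:setup}

Let $X_1,\ldots,X_n$ be i.i.d.\ random variables in a measurable space $\mathcal S$. For distinct $i,j\in[n]$, let $H_{i,j}:\mathcal S\times\mathcal S\to\mathbb H^d$ be an integrable kernel. We assume that the kernels are \emph{permutation-symmetric} and \emph{degenerate}:
\[
H_{i,j}(x,y)=H_{j,i}(y,x),\qquad \E H_{i,j}(x,X_1)=0\qquad\text{for all }x,y\in\mathcal S.
\]
In particular, they are centered in each argument. Take two independent copies $\{X_i^{(1)}\}$ and $\{X_i^{(2)}\}$ of the sample, and let $\E_1$ and $\E_2$ denote integration over the first and the second copy respectively. Set
\[
h_{ij}:=H_{i,j}\big(X_i^{(1)},X_j^{(2)}\big)\quad(i\ne j),\qquad h_{ii}:=0.
\]
The U-statistic and its decoupled version are
\[
U_n:=\sum_{i\neq j}H_{i,j}(X_i,X_j),\qquad U_n':=\sum_{i,j}h_{ij}.
\]
Finally, $\G$ is the $nd\times nd$ matrix with blocks $h_{ij}$, and $V:=\sum_{i,j}h_{ij}^2\in\mathbb H^d$.

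\section{Main results.}
\label{sec:main}

\subsection{Sums of independent matrices.}

In the following bound, the size $N$ of the matrices is arbitrary and does not enter the conclusion.

\begin{lemma}
\label{lem:main}
Let $d\ge1$, $r\ge\log(2d)$ and $1\le s\le 2r$. Let $W_1,\ldots,W_n$ be independent integrable random matrices in $\mathbb H^N$, and let $v\geq0$ be a random variable such that, almost surely,
\begin{equation}
\label{eq:hyp}
\Big\|\sum_iW_i^2\Big\|\le v^2\qquad\text{and}\qquad\tr\sum_iW_i^2\le 2d\,v^2.
\end{equation}
Then
\[
\Big\|\sum_i(W_i-\E W_i)\Big\|_{L_s}\le4\sqrt r\,\|v\|_{L_s}.
\]
\end{lemma}
\begin{proof}
See Section \ref{sec:proof-lemma}.
\end{proof}

\begin{remark}[Origin of the lemma]
Up to the constant, Lemma \ref{lem:main} is a consequence of the non-commutative Khintchine inequality \cite{LPP,Buc}. The replacement of the dimension by a trace is familiar from \cite{HKZ,Min}. We prove the lemma through a recursion for trace moments. A recursion of this kind, with a better constant, is obtained in \cite{Tro} from a trace inequality. Ours comes from splitting multiplication by a random sign into a part that raises the degree and a part that lowers it. This is the classical decomposition into creation and annihilation operators, developed as a method for matrix concentration in \cite{BKNPW}.
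\end{remark}

\subsection{Moment inequality for degenerate U-statistics of order 2.}

Given $q\ge1$, define
\[
\sigma:=\|\E V\|^{1/2},\qquad
\gamma:=\Big(\E\big\|\E_2\G\G^*\big\|^q\Big)^{1/2q},\qquad
M:=\bigg(\E\max_i\Big\|\sum_jh_{ij}^2\Big\|^q\bigg)^{1/2q}.
\]

\begin{theorem}
\label{thm:main}
In the setting of Section \ref{sec:setup}, let $q\ge1$ and $r=\max(q,\log(ed))$. Then
\[
\|U_n\|_{L_{2q}}\le4\,\|U_n'\|_{L_{2q}}\le64\left[\,8r^{3/2}M+r\sqrt{\sigma^2+\gamma^2}\,\right].
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:proof-thm}.
\end{proof}

Theorem 3.1 in \cite{MW} is the same chain of inequalities, under the same assumptions, with right-hand side
\[
\frac{128}{\sqrt e}\left[\,16r^{3/2}M+r\sigma+r\gamma\,\right].
\]
Since $64<128/\sqrt e$, it follows from Theorem \ref{thm:main}, constants included.

\section{Earlier arguments and an extension to higher orders.}
\label{sec:related}

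The proof in \cite{MW} first symmetrizes $U_n'$ and applies a Schatten norm inequality for Rademacher chaos. To pass to the spectral norm without a factor $\log n$, it compares the spectra of $\G\G^*$ and $V$ by Schur convexity and distinguishes two cases. The square function is then treated by Rudelson's argument, which calls for the linear Khintchine inequality and a second case analysis. The remaining term $\E_2V$ is handled by the Rosenthal inequality of \cite{CGT}. Three observations remove most of this work.
\begin{enumerate}
\item[(i)] Lemma \ref{lem:main} can be applied to the kernels themselves, one sample at a time. No Rademacher chaos appears.
\item[(ii)] The matrices $\G\G^*$ and $V$ have equal traces, and $V$ has size $d$. This verifies the trace condition in \eqref{eq:hyp} and replaces the comparison of spectra and both case analyses.
\item[(iii)] By symmetry, the estimate that Rudelson's argument gives for $V-\E_2V$ also controls $\E_2V-\E V$. No Rosenthal inequality is needed.
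\end{enumerate}
One could also shorten the original proof by quoting the Rosenthal inequalities with effective rank due to Jirak, Minsker, Shen and Wahl \cite{JMSW}. Their constants are unspecified, and their proofs rest on a matrix Bernstein inequality, the Hoffmann-J{\o}rgensen inequality and an $L_p$--$L_1$ comparison for sums in Banach spaces.

Our argument is not tied to order 2. The following extension plays no role in the proof of Theorem \ref{thm:main}. Let $X_i^{(l)}$, $i\in[n]$, $l\in[m]$, be independent, and write $\E_T$ for integration over the samples with upper index in $T\subseteq[m]$. For $\bi\in[n]^m$, let $h_\bi$ be an integrable $\mathbb H^d$-valued function of $X^{(1)}_{i_1},\ldots,X^{(m)}_{i_m}$ with $\E_lh_\bi=0$ for every $l$. As in \cite{BLNH}, let $G_T$ be the matrix with blocks $h_\bi$ whose block rows are indexed by $(i_l)_{l\in T}$ and whose block columns are indexed by $(i_l)_{l\notin T}$. For $l\notin T$, let $G_{T,l,a}$ consist of the block columns with $i_l=a$. Put
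\[
\gamma_m:=\max_{T\subseteq[m-1]}\big\|\E_{[m]\setminus T}\,G_TG_T^*\big\|_{L_q}^{1/2},\qquad
\mu_m:=\max_{T\subseteq[m-1],\ l\in[m]\setminus T,\ a\in[n]}\|G_{T,l,a}\|.
\]

\begin{theorem}
\label{thm:order-m}
For $q\ge1$, $r=\max(q,\log(ed))$ and a constant $C_m$ depending only on $m$,
\[
\Big\|\sum_\bi h_\bi\Big\|_{L_{2q}}\le C_m\left[r^{(m+1)/2}\|\mu_m\|_{L_{2q}}+r^{m/2}\gamma_m\right].
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:proof-order-m}.
\end{proof}

\noindent For $m=2$, the choices $T=\emptyset$ and $T=\{1\}$ give the parameters $\sigma$ and $\gamma$.

\section{Proofs.}
\label{sec:proofs}

\subsection{Tools from probability theory.}

Below, $\eps_1,\ldots,\eps_n$ are independent Rademacher signs, independent of all other variables. If $W_1,\ldots,W_n$ are independent and integrable, and $(W_i')$ is an independent copy of $(W_i)$, then Jensen's inequality and the symmetry of $W_i-W_i'$ give the usual symmetrization bound
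\begin{equation}
\label{eq:sym}
\Big\|\sum_i(W_i-\E W_i)\Big\|_{L_s}\le\Big\|\sum_i\eps_i(W_i-W_i')\Big\|_{L_s}\le2\,\Big\|\sum_i\eps_iW_i\Big\|_{L_s}.
\end{equation}
The decoupling inequality is also standard \cite{PG}. We recall its proof by random partitions.

\begin{lemma}
\label{lem:dec}
For every $s\ge1$, we have $\|U_n\|_{L_s}\le4\|U_n'\|_{L_s}$.
\end{lemma}
\begin{proof}
For $J\subseteq[n]$, let $U_J:=\sum_{i\in J,\,j\notin J}H_{i,j}(X_i,X_j)$. The average of $U_J$ over all $J$ is $U_n/4$. Each $U_J$ has the same law as $\sum_{i\in J,\,j\notin J}h_{ij}$. By degeneracy, this sum is the conditional expectation of $U_n'$ given $(X_i^{(1)})_{i\in J}$ and $(X_j^{(2)})_{j\notin J}$. Hence $\|U_J\|_{L_s}\le\|U_n'\|_{L_s}$, and the triangle inequality completes the proof.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:main}.}

\subsubsection{Proof of Lemma \ref{lem:main}.}
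\label{sec:proof-lemma}

Apply \eqref{eq:sym}, condition on everything except the signs, and rescale. As $s\le2r$, it suffices to show that $W:=\sum_i\eps_iA_i$ satisfies $\|W\|_{L_{2r}}\le2\sqrt r$ whenever $A_i\in\mathbb H^N$ are fixed matrices with
\[
\sum_iA_i^2\preceq I,\qquad\tr\sum_iA_i^2\le2d.
\]

Let $a_k:=\E\|W^k\|_\F^2$, so that $a_1\le2d$. Fix $k\ge2$ and expand in the orthonormal monomials $\eps_J=\prod_{i\in J}\eps_i$:
\[
W^k=\sum_{|J|\le k}\eps_JB_J,\qquad W^{k-1}=\sum_{|J|\le k-1}\eps_JF_J,
\]
with all other coefficients equal to zero. By Parseval's identity, $a_k=\sum_J\|B_J\|_\F^2$ and $a_{k-1}=\sum_J\|F_J\|_\F^2$. Multiplication by $\eps_i$ either adds $i$ to a set or removes it, so
\[
a_k=\E\langle W^k,W\,W^{k-1}\rangle
=\sum_J\sum_{i\in J}\langle B_J,A_iF_{J\setminus\{i\}}\rangle
+\sum_J\sum_{i\in J}\langle A_iB_{J\setminus\{i\}},F_J\rangle .
\]
Since $\sum_i\|A_iF\|_\F^2\le\|F\|_\F^2$ for every matrix $F$, the Cauchy--Schwarz inequality bounds the modulus of the first double sum by
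\[
\Big(\sum_J|J|\,\|B_J\|_\F^2\Big)^{1/2}\Big(\sum_J\sum_i\|A_iF_J\|_\F^2\Big)^{1/2}\le\sqrt{k\,a_ka_{k-1}}.
\]
Exchanging the roles of $B$ and $F$ bounds the second by $\sqrt{(k-1)a_ka_{k-1}}$. Therefore
\[
a_k\le\big(\sqrt k+\sqrt{k-1}\big)^2a_{k-1}\le(4k-2)\,a_{k-1},
\]
and induction from $a_1\le2d$ gives $\E\|W\|^{2k}\le a_k\le d\,(2k)!/k!$ for all $k\ge1$. Summing the power series, we get $\E\cosh(\sqrt r\,\|W\|)\le de^r$. Finally, the inequality $y\le e^{y-1}$ with $y=\|W\|/(2\sqrt r)$ yields
\[
\E y^{2r}\le e^{-2r}\,\E e^{\sqrt r\,\|W\|}\le2de^{-r}\le1.\tag*{\qed}
\]

\subsubsection{Proof of Theorem \ref{thm:main}.}
\label{sec:proof-thm}

The first inequality is Lemma \ref{lem:dec}. For the second, we may assume that $M<\infty$. Then every $h_{ij}$ is in $L_{2q}$, and all the quantities below are finite. Let $C_j\in\mathbb C^{nd\times d}$ be the $j$-th block column of $\G$, and set
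\[
Q_j:=\mathcal D(C_j),\qquad S:=\sum_jQ_j^2=\diag\big(\G\G^*,V\big),\qquad\rho:=\|S\|_{L_q}^{1/2},\qquad K:=4\sqrt r.
\]
The two diagonal blocks of $S$ have the same trace, and $V\in\mathbb H^d$, so
\begin{equation}
\label{eq:trace}
\tr S=2\tr V\le2d\,\|S\|.
\end{equation}
We now use Lemma \ref{lem:main} three times. Each time one sample is held fixed, and the $s$-th power of the resulting bound is then integrated over that sample.

\medskip\noindent\emph{The rows.} Given the second sample, the row sums $R_i:=\sum_jh_{ij}\in\mathbb H^d$ are independent and centered. They are the blocks of $C:=\sum_jC_j$, so $\sum_iR_i^2=C^*C$. This is a $d\times d$ matrix, hence \eqref{eq:hyp} holds with $v=\|C\|=\|\sum_jQ_j\|$, and
\begin{equation}
\label{eq:rows}
\|U_n'\|_{L_{2q}}\le K\,\Big\|\sum_jQ_j\Big\|_{L_{2q}}.
\end{equation}

\noindent\emph{The columns.} Given the first sample, the matrices $Q_j$ are independent and centered. By \eqref{eq:trace}, they satisfy \eqref{eq:hyp} with $v=\|S\|^{1/2}$, so
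\begin{equation}
\label{eq:cols}
\Big\|\sum_jQ_j\Big\|_{L_{2q}}\le K\rho.
\end{equation}

\noindent\emph{The squared columns.} Let $\mu^2:=\max_j\|Q_j\|^2=\max_j\|\sum_ih_{ij}^2\|$. By permutation symmetry, exchanging the two samples turns the array $(h_{ij})$ into $(h_{ji})$, so $\|\mu\|_{L_{2q}}=M$. Since $\sum_jQ_j^4\preceq\mu^2S$, inequality \eqref{eq:trace} shows that the matrices $Q_j^2$ satisfy \eqref{eq:hyp} with $v=\mu\|S\|^{1/2}$. They are independent given the first sample, so the lemma with $s=q$ and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:squares}
\|S-\E_2S\|_{L_q}\le KM\rho.
\end{equation}

\noindent\emph{Conclusion.} The matrix $V$ is unchanged when the samples are exchanged, and it is a diagonal block of $S$. Consequently,
\[
\|\E_2V-\E V\|_{L_q}=\|\E_2(V-\E_1V)\|_{L_q}\le\|V-\E_1V\|_{L_q}=\|V-\E_2V\|_{L_q}\le KM\rho,
\]
where the last step is \eqref{eq:squares}. Using \eqref{eq:squares} once more, we obtain
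\[
\rho^2\le\|S-\E_2S\|_{L_q}+\big\|\E_2\G\G^*\big\|_{L_q}+\|\E_2V\|_{L_q}\le2KM\rho+\gamma^2+\sigma^2.
\]
It follows that $\rho\le2KM+\sqrt{\sigma^2+\gamma^2}$. By \eqref{eq:rows} and \eqref{eq:cols},
\[
\|U_n'\|_{L_{2q}}\le K^2\rho\le16r\left[8\sqrt r\,M+\sqrt{\sigma^2+\gamma^2}\right].\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:order-m}.}
\label{sec:proof-order-m}

Let $K=4\sqrt r$ and assume that $\|\mu_m\|_{L_{2q}}<\infty$. For $0\le l\le m$ and $T\subseteq[l]$, form $G_T^{(l)}$ in the same way as $G_T$, but from the array $\sum_{i_{l+1},\ldots,i_m}h_\bi$ indexed by $(i_1,\ldots,i_l)$. Put $N_l:=\max_{T\subseteq[l]}\|G_T^{(l)}\|$. For fixed $l$ these matrices have the same entries, and $G_\emptyset^{(l)}$ has $d$ rows. Hence
\begin{equation}
\label{eq:frob}
\|G_T^{(l)}\|_\F^2\le dN_l^2.
\end{equation}

For $l\ge1$ and $T\subseteq[l-1]$, write $G_T^{(l-1)}=\sum_aY_a$, where $Y_a$ collects the terms with $i_l=a$. Given all samples but the $l$-th, the $Y_a$ are independent and centered. Up to the order of rows and columns, placing them side by side gives $G_T^{(l)}$, and stacking them gives $G^{(l)}_{T\cup\{l\}}$. By \eqref{eq:frob}, Lemma \ref{lem:main} applies to the matrices $\mathcal D(Y_a)$ with $v=N_l$. Summing over $T$ gives $\|N_{l-1}\|_{L_{2q}}\le2^{l-1}K\|N_l\|_{L_{2q}}$, and therefore
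\begin{equation}
\label{eq:iterate}
\Big\|\sum_\bi h_\bi\Big\|_{L_{2q}}=\|N_0\|_{L_{2q}}\le2^{m(m-1)/2}K^m\rho,\qquad\text{where }\rho:=\|N_m\|_{L_{2q}}.
\end{equation}

Now let $T\subseteq[m-1]$ and $l\in[m]\setminus T$. Then $S_T:=G_TG_T^*$ is the sum over $a$ of the matrices $G_{T,l,a}G_{T,l,a}^*$. These are independent given all samples but the $l$-th, and the sum of their squares is $\preceq\mu_m^2S_T$. By \eqref{eq:frob}, Lemma \ref{lem:main} applies with $v=\mu_mN_m$ and yields
\[
\|S_T-\E_lS_T\|_{L_q}\le K\|\mu_m\|_{L_{2q}}\,\rho.
\]
Integrating out the samples $l\notin T$ one at a time, and using contractivity, we find that $\|S_T\|_{L_q}\le\gamma_m^2+mK\|\mu_m\|_{L_{2q}}\rho$. Since $G_{[m]\setminus T}=G_T^*$, we have $N_m^2=\max_{T\subseteq[m-1]}\|S_T\|$, so
\[
\rho^2\le2^{m-1}\left(\gamma_m^2+mK\|\mu_m\|_{L_{2q}}\,\rho\right).
\]
Solving for $\rho$ and substituting in \eqref{eq:iterate} proves the theorem.\qed

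\end{document}
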